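# A backward stable unitary staircase algorithm for representations of all acyclic quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeichuk showed that the canonical form of a chain of linear mappings, and a regularizing decomposition of a cycle, can be computed by unitary transformations. We extend this to every Dynkin and Euclidean quiver. For every wild acyclic quiver we split off all preinjective and preprojective summands. In all cases, the backward error of the computed staircase form is at most the Euclidean norm of the discarded singular values, plus a rounding term that is polynomial in the dimension. No condition number appears. The proof combines an error estimate for one reflection functor with an operator inequality that is preserved along a sequence of reflections.

## 1. Introduction

### Known results

Van Dooren [VD] computed the singular Kronecker summands of a matrix pencil by unitary transformations. Beelen and Van Dooren [BV] reduced the cost to cubic, and Demmel and Kågström [DK] developed the generalized Schur form with error bounds. Sergeichuk [S, Proposition 4.1 and Theorem 6.1] gave unitary algorithms for chains and cycles, that is, for quivers of types $A$ and $\widetilde A$, without an error bound. Varga [Va] gave a backward stable reduction for periodic matrix pairs, which also form a cycle.

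For other quivers, the algorithms known to me are analysed only in exact arithmetic. Splitting off summands by reflection functors goes back to Bernstein, Gelfand and Ponomarev [BGP]. Polynomial-time decomposition of modules is treated in [CIK]. Dowbor and Mróz [DM] compute multiplicities over domestic canonical algebras in $O(n^4)$ operations, and related rank formulas appear in [M, ANY]. I know of no backward error theorem for the types $D$, $E$, $\widetilde D$, $\widetilde E$, which include the four subspace problem, or for wild quivers.

### The new result

Fix a finite connected quiver $Q$ with $t$ vertices and no oriented cycles. It is Dynkin, Euclidean (extended Dynkin), or wild. All implied constants depend only on $Q$.

A representation $A$ consists of complex $d_v\times d_u$ matrices $A_\alpha$, one for each arrow $\alpha:u\to v$. Write
$$\dim A=d,\qquad n=|d|=\sum_v d_v,\qquad \|A\|^2=\sum_\alpha\|A_\alpha\|^2 .$$
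Matrix norms are Frobenius norms, except for the spectral norm $\|\cdot\|_2$. For a family $U=(U_v)$ of unitary matrices, put $U^*AU=(U_v^*A_\alpha U_u)$.

Let $I_1,I_2,\dots$ and $P_1,P_2,\dots$ be the indecomposable preinjective and preprojective representations, ordered as in §2. For pencils, they are the two families of singular Kronecker blocks. A representation with no such summands is *regular*.

A list of dimension vectors with sum $d$ partitions all the matrices of $A$ into blocks. Call a representation a **staircase** if it is block upper triangular with diagonal blocks isomorphic, in order, to
$$I_1^{m_1},\ I_2^{m_2},\ \dots,\ R,\ \dots,\ P_2^{m'_2},\ P_1^{m'_1},$$
where $R$ is regular. We make two further conventions.

* If $Q$ is Dynkin, the $I_k$ are all the indecomposables, and the other blocks are absent.
* If $Q$ is Euclidean, $R$ must itself be block upper triangular, with diagonal blocks $X_1^{l_1},\dots,X_s^{l_s},H$. The $X_i$ are rigid indecomposables from exceptional tubes, those from one tube are consecutive, and $H$ is homogeneous. These terms are recalled in §2.

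The *type* of a staircase is the list of isomorphism classes of its blocks $I_k^{m_k}$, $X_i^{l_i}$, $P_k^{m'_k}$. By the vanishing of extensions recalled in §2, a staircase is isomorphic to
$$\bigoplus_k I_k^{m_k}\ \oplus\ R\ \oplus\ \bigoplus_kP_k^{m'_k}.$$
In the Euclidean case, moreover, $R\cong H\oplus\bigoplus_{\mathcal T}R_{\mathcal T}$, where $R_{\mathcal T}$ is the principal block belonging to the exceptional tube $\mathcal T$.

Our algorithm uses singular value decompositions, Householder and Givens transformations, products with isometries, scalings by numbers independent of $A$, and integer arithmetic. It may discard singular values that are at most a tolerance $\tau$. Let $\varepsilon^2$ be the sum of the squares of the discarded values.

Rounding is described by a *local error* $\eta$, defined in §3. Exact arithmetic has $\eta=0$. Standard floating-point routines give $\eta\le\operatorname{poly}(n)\,\mathbf u$, where $\mathbf u$ is the unit roundoff. A run with $\tau=\eta=0$ is called *exact*.

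**Theorem.** There are constants $c,C>0$, depending only on $Q$, with the following property. If $\|A\|\le1$, $0\le\tau\le c$ and $\eta\le c/n$, the algorithm terminates and returns a unitary family $U$ and a type. Moreover:

**(a) Exactness.** In an exact run, $U^*AU$ is a staircase of the reported type. If $Q$ is Euclidean, the same operations also determine the multiplicity of every indecomposable summand of each $R_{\mathcal T}$.

**(b) Backward stability.** In every run, the distance from $U^*AU$ to the set of staircases of the reported type is at most
$$\varepsilon+Cn\eta,\qquad\text{and}\qquad \varepsilon\le\tau\sqrt n .$$

**(c) Recovery from noise.** For every $B$ with $\|B\|\le1$ there is $\gamma>0$ with the following property. If $0<\tau<\gamma$, and $\|A-B\|+\eta$ is sufficiently small in terms of $B$ and $\tau$, then the reported type is that of the exact run on $B$.

**(d) Cost.** Count a singular value decomposition of order $N$ as $O(N^3)$ operations. The cost, including the multiplicities in (a), is $O(n^3)$ for Dynkin quivers, $O(n^4)$ for Euclidean quivers, and $O(n^6)$ for wild quivers.

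Part (a) extends the main theorem of [S] from cycles to all tame quivers. Section 7 explains how it covers all cycles, including oriented ones.

The principal new statement is (b). For a Dynkin quiver, it gives a backward stable computation of the complete canonical form. The coefficient $1$ of $\varepsilon$ is optimal already for a single arrow, by the Eckart–Young theorem.

The theorem has three limitations. For exceptional tubes, (b) covers the separation of the $R_{\mathcal T}$ from the other parts and their diagonal blocks, but their decomposition into indecomposables is proved only for exact runs. For wild quivers, $R$ is not decomposed further. For pencils, we do not match the cubic cost of [BV].

Scaled orthogonal complements, and the equality case of Lemma 4, come from Kruglyak and Roiter's reflection functors for locally scalar representations [KR]. We turn their identity into an inequality valid for arbitrary representations. Reflections of exactly invariant flags were studied by Wolf [W]. Lemma 3 is a quantitative statement for nearly invariant flags.

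## 2. Representation theory

We use the following standard facts. For (F1)–(F4), see [BGP, DR, ASS, R1].

**(F1) Euler form.** With $\langle x,y\rangle=\sum_vx_vy_v-\sum_{u\to v}x_uy_v$,
$$\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}^1(X,Y)=\langle\dim X,\dim Y\rangle .$$
A property holds for a *general* representation of dimension $d$ if it holds on a nonempty Zariski open set. Such sets are dense in the norm topology. For fixed $X$, the condition $\dim\operatorname{Hom}(X,B)\le m$ is open in $B$. If $X$ is *rigid*, meaning $\operatorname{Ext}^1(X,X)=0$, then a general representation of dimension $\dim X$ is isomorphic to $X$.

**(F2) Reflections.** Let $q_{uv}$ be the number of arrows joining $u$ and $v$. The reflection $s_v$ replaces the coordinate $x_v$ by $\sum_uq_{uv}x_u-x_v$. Let $S_v$ be the simple representation at $v$, of dimension $e_v$.

At a source $v$, stack the outgoing matrices into
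$$\varphi:B_v\longrightarrow\bigoplus_{\alpha:v\to u}B_u .$$
The functor $F_v^-$ replaces $B_v$ by $\operatorname{coker}\varphi$ and reverses the arrows at $v$. Dually, $F_v^+$ takes a kernel at a sink. The multiplicity of $S_v$ in $B$ is $\dim\ker\varphi$, and $F_v^-S_v=0$. On representations without a summand $S_v$, the two functors are mutually inverse exact equivalences, and they act on dimension vectors by $s_v$.

**(F3) The sequence $I_k$.** Suppose $Q$ is not Dynkin. Number its vertices $v_1,\dots,v_t$ so that arrows increase the index, and continue the sequence periodically. Then $v_k$ is a source after reflection at $v_1,\dots,v_{k-1}$. The representations
$$I_k=F^+_{v_1}\cdots F^+_{v_{k-1}}S_{v_k}\tag{1}$$
list the indecomposable preinjectives without repetition. They satisfy $\operatorname{End}I_k=\mathbb C$, and for indecomposable $Y$,
$$\begin{aligned}\operatorname{Hom}(I_k,Y)&=0&&\text{unless }Y\in\{I_1,\dots,I_k\},\\ \operatorname{Ext}^1(Y,I_k)&=0&&\text{unless }Y\in\{I_1,\dots,I_{k-1}\}.\end{aligned}\tag{2}$$
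The $P_k$ are the transposes of the representations $I_k$ of the opposite quiver $Q^{\rm op}$. They have the dual properties.

If $Q$ is Dynkin, its indecomposables can be ordered so that $\operatorname{Hom}(I_j,I_k)=0$ for $j<k$. Every such ordering has the form (1) for a finite sequence of successive sources, and satisfies (2). To obtain the sequence, note that $I_1$ maps to no other indecomposable. It is therefore a simple injective $S_v$. Then $F_v^-I_2,F_v^-I_3,\dots,S_v$ is an ordering of the same kind for the reflected quiver, and we repeat.

**(F4) Euclidean quivers.** The integer solutions of $\langle x,x\rangle=0$ are the multiples of a positive vector $\delta$, which all reflections fix. Some vertex $z$ has $\delta_z=1$, and deleting it leaves a Dynkin quiver.

Put $\Gamma=s_{v_t}\cdots s_{v_1}$. There are $h\ge1$ and a $\Gamma$-invariant linear form $\partial$ with
$$\Gamma^hx=x+\partial(x)\delta .\tag{3}$$
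The form $\partial$ vanishes on regular representations and is bounded on indecomposables. Also $|\dim I_k|\asymp|\dim P_k|\asymp k$.

Regular representations form an exact abelian subcategory closed under extensions. It is a direct sum of *tubes*, with no homomorphisms or extensions between different tubes. A tube of rank $p$ has simple objects $E_i=E_{i+p}$, $i\in\mathbb Z$, with $\sum_{i=1}^p\dim E_i=\delta$. The functor $F^-_{v_t}\cdots F^-_{v_1}$ permutes them cyclically when $p\ge2$. The indecomposables of the tube are the uniserial objects $E[x,y]\cong E[x+p,y+p]$, with factors $E_x,\dots,E_y$ starting from the socle.

At most three tubes have $p\ge2$; they are called *exceptional*. A regular representation with no summand in them is *homogeneous*. Homogeneous representations exist in every dimension $m\delta$, $m\ge0$. Finally, $\langle\delta,\dim R\rangle=0$ for all regular $R$.

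**(F5) Wild quivers** ([PT, R2]; see also [L, §4]). The spectral radius $\theta>1$ of $\Gamma$ is a simple eigenvalue, and all other eigenvalues have smaller modulus. Moreover, $|\dim I_k|\asymp|\dim P_k|\asymp\theta^{k/t}$. Reflected quivers have the same $\theta$.

We need two elementary consequences. Call $d$ **$k$-feasible** if
$$s_{v_j}\cdots s_{v_1}d\ge0\qquad(0\le j\le k).$$

**Lemma 1.**

1. A vector $d$ is $k$-feasible if and only if some representation of dimension $d$ has no summand among $I_1,\dots,I_k$. In that case a general one has none.
2. If $d$ is $(k-1)$-feasible, then the multiplicity of $I_k$ in a general representation of dimension $d$ is
$$m^0=\max\{0,-(s_{v_k}\cdots s_{v_1}d)_{v_k}\}.$$

*Proof.* If $B$ has no summand among $I_1,\dots,I_k$, the vectors in the definition are the dimensions of its successive reflections. Hence they are nonnegative.

Now let $d$ be $(k-1)$-feasible. Consider the open set defined by
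$$\operatorname{Hom}(I_j,B)=0\quad(j<k),\qquad \dim\operatorname{Hom}(I_k,B)\le m^0 .$$
On this set, the multiplicity of $I_k$ equals $\dim\operatorname{Hom}(I_k,B)$, by (2). It also equals the nullity of the matrix $\varphi$ at the $k$th reflection. That matrix has nullity at least $m^0$ because of its shape. So the multiplicity is exactly $m^0$.

We show by induction on $k$ that the set is nonempty. For $k=1$, take $\varphi$ of full rank. For $k>1$, a general representation $B'$ of the reflected quiver, of dimension $s_{v_1}d$, has the required property for the sequence $v_2,\dots,v_k$. Since $d_{v_1}\ge0$, its map into the sink $v_1$ is surjective, so it has no summand $S_{v_1}$. Take $B=F^+_{v_1}B'$.

This proves part 2. The case $m^0=0$ gives the rest of part 1. ∎

**Lemma 2.** Let $X$ be rigid with $\operatorname{End}X=\mathbb C$. Suppose that $X^m\subseteq B$ and $\dim\operatorname{Hom}(X,B)=m$. Then this $X^m$ is the only subrepresentation of $B$ of dimension $m\dim X$.

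*Proof.* Any such subrepresentation $Y$ has $\dim\operatorname{Hom}(X,Y)\ge\langle\dim X,m\dim X\rangle=m$. So every map $X\to B$ has image in $Y$. Hence $X^m\subseteq Y$, and the dimensions agree. ∎

## 3. One reflection

A *frame* $\mathfrak F$ for $B$ is a unitary family $U$ together with a list of block dimension vectors. Its *residual* $\operatorname{res}(B,\mathfrak F)$ is the norm of the strictly lower block triangular part of $U^*BU$.

### Forward step

Let $v$ be a source, and let $\varphi$ be the stacked $N\times d_v$ matrix of (F2). We regard $\varphi$ as having $d_v$ singular values, padding with zeros if necessary. Suppose we are given a weight $w>0$ and an integer $m$ with
$$w\ge\|\varphi\|_2^2,\qquad \max(0,d_v-N)\le m\le d_v .$$

Put $\rho=d_v-m$. Let $[W\ W_\perp]$ be a unitary matrix of left singular vectors, where $W$ corresponds to the $\rho$ largest singular values. Set
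$$\psi=\sqrt w\,W_\perp^*,\qquad D=W_\perp W_\perp^*\varphi .$$
The $m$ smallest singular values are *discarded*. The sum of their squares is $\|D\|^2$.

Define $B'$ by reversing the arrows at $v$ and assigning to them the blocks of $\psi$. Then $\dim B'=s_v(\dim B-me_v)$. Since $\varphi\varphi^*\preceq wWW^*+DD^*$ in the order of Hermitian matrices,
$$\psi\psi^*=wI,\qquad \varphi\varphi^*+\psi^*\psi\preceq wI+DD^* .\tag{4}$$
If $m=\dim\ker\varphi$, then $D=0$ and $B'\cong F_v^-B$.

### Backward step

Let $\mathfrak F'$ be a frame for $B'$, with unitary family $U'$ and block dimensions $x^1,\dots,x^r$. Assume that $s_vx^j\ge0$ for all $j$. We construct a frame $\mathfrak F$ for $B$ with block dimensions
$$me_v,\ s_vx^1,\ \dots,\ s_vx^r .$$

Put $U_u=U'_u$ for $u\ne v$. Let $V$ be the unitary matrix $\bigoplus_{\alpha:v\to u}U_u$, with its columns sorted by block number. Put $\Psi=U_v'^*\psi V$, and let $\Psi_0$ be the block upper triangular part of $\Psi$. The $j$th diagonal block has $x_v^j$ rows and $x_v^j+\rho_j$ columns, where
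$$\rho_j=(s_vx^j)_v\ge0,\qquad \sum_j\rho_j=\rho .$$

Find a block upper triangular $N\times\rho$ isometry $Z$, with block columns of widths $\rho_j$, and a unitary $U_v$, such that
$$\Psi_0Z=0,\qquad Z^*V^*\varphi\,U_v=[\,0\ \ G\,],\tag{5}$$
where $G$ is $\rho\times\rho$ and upper triangular.

Given $Z$, the second equation is an RQ factorization. To find $Z$, process the block columns of $\Psi_0$ from left to right. Keep the processed columns in two groups: zero columns, and pivot columns that form a square upper triangular matrix in the processed block rows.

A unitary transformation within block column $j$ reduces its diagonal block to a square upper triangular matrix and $\rho_j$ zero columns. This supplies $x_v^j$ new pivot columns. Annihilate each of the other $\rho_j$ columns from bottom to top, by Givens rotations with the pivot columns. The pivot matrix stays triangular.

The corresponding $\rho_j$ columns of the accumulated unitary matrix are supported in the first $j$ blocks. They form block column $j$ of $Z$. This construction needs no rank decision and costs $O(N^3)$ operations.

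### Rounding model

A run has **local error $\eta$** if the following hold.

* Each forward step, including its rank decision, is the step above for a matrix within $\eta$ of $\varphi$. The stored $\psi$ is within $\eta$ of the result of that step.
* Each backward step determines an exactly unitary $U_v$ and an exact isometry $Z$ with the stated zero pattern. Both equations (5) hold with error at most $\eta$.
* Whenever a diagonal block of $U^*BU$ is formed for further processing, it is formed with error at most $\eta$.

These are the standard guarantees for the singular value decomposition and for Householder and Givens transformations [GV, H]. In floating point, the stored factors approximate the exactly unitary ones, and $\eta$ is bounded by $\mathbf u$ times a polynomial in the sizes and norms of the matrices involved. We show in §§4 and 7 that these sizes and norms are polynomial in $n$.

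**Lemma 3.** The backward step satisfies
$$\operatorname{res}(B,\mathfrak F)\le\sqrt{\operatorname{res}(B',\mathfrak F')^2+\|D\|^2}+4\eta .$$

*Proof.* First let $\eta=0$. Arrows not incident with $v$ contribute equally to the two residuals. The arrows at $v$ contribute $\ell^2$ to $\operatorname{res}(B',\mathfrak F')^2$, where $\ell=\|\Psi-\Psi_0\|$.

Put $Y=VZ$ and $\Pi=I-YY^*$. Then $\Pi$ is an orthogonal projection of rank $N-\rho$. By (5),
$$\|\psi Y\|=\|(\Psi-\Psi_0)Z\|\le\ell$$
and
$$V^*\varphi U_v=Z[\,0\ \ G\,]+V^*\Pi\varphi U_v .$$
The first term on the right is block upper triangular. So the arrows at $v$ contribute at most $\|\Pi\varphi\|^2$ to $\operatorname{res}(B,\mathfrak F)^2$.

Now use (4) and $\operatorname{tr}\psi^*\psi=w(N-\rho)$:
$$\begin{aligned}\|\Pi\varphi\|^2=\operatorname{tr}(\Pi\varphi\varphi^*)&\le w(N-\rho)-\operatorname{tr}(\Pi\psi^*\psi)+\|D\|^2\\&=\|\psi Y\|^2+\|D\|^2 .\end{aligned}\tag{6}$$
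This proves the case $\eta=0$.

In general, (6) holds for the perturbed input $\hat\varphi$ and its unrounded output $\hat\psi$. We have $\|\hat\psi Y\|\le\ell+2\eta$. The strictly lower block part of $V^*\varphi U_v$ therefore has norm at most
$$\|\Pi\hat\varphi\|+2\eta\le\sqrt{(\ell+2\eta)^2+\|D\|^2}+2\eta\le\sqrt{\ell^2+\|D\|^2}+4\eta .$$
Including the other arrows and using the triangle inequality gives the claim. ∎

## 4. Sequences of reflections

Lemma 3 requires $w\ge\|\varphi\|_2^2$. Bounding each stacked matrix by the norms of its blocks would lead to exponentially growing weights, and hence to exponential rounding bounds. For a Euclidean quiver we need on the order of $n$ consecutive reflections, so we must do better.

Start with $B^{(0)}=B$, and fix $\Lambda\ge1+\sum_\alpha\|B_\alpha\|_2^2$. Write $\sigma(x)=\sum_vx_v$. Define linear forms and weights by
$$\lambda_0=\Lambda\sigma,\qquad \lambda_k=\lambda_{k-1}\circ s_{v_k}+\sigma,\qquad w_k=\lambda_{k-1}(e_{v_k}).\tag{7}$$
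For $0\le j<k$, put
$$\beta_{j,k}=s_{v_{j+1}}\cdots s_{v_{k-1}}e_{v_k}.$$
This is the dimension vector of $F^-_{v_j}\cdots F^-_{v_1}I_k$, so it is nonnegative and nonzero. Expanding (7) gives
$$w_k=\Lambda|\beta_{0,k}|+\sum_{j=1}^{k-1}|\beta_{j,k}|>0 .$$
Only finitely many reflected quivers occur. Applying (F4) and (F5) to them gives, for bounded $\Lambda$,
$$w_k=O(k^2)\ \text{ in the Euclidean case},\qquad w_k=O(\theta^{k/t})\ \text{ in the wild case}.\tag{8}$$

Obtain $B^{(k)}$ from $B^{(k-1)}$ by a forward step at $v_k$ with weight $w_k$, for $k=1,\dots,L$. Discard only singular values at most $\tau$. Let $\varphi_k$ be the matrix to which step $k$ is applied.

**Lemma 4.** There is $c_1>0$, depending only on $Q$, with the following property. If $\tau\le c_1$ and $\eta\max_{k\le L}\sqrt{w_k}\le c_1$, then $\|\varphi_k\|_2^2\le w_k$ for every $k\le L$.

*Proof.* Consider the Hermitian matrices
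$$\mu_u(B)=\sum_{\alpha\text{ out of }u}B_\alpha^*B_\alpha-\sum_{\alpha\text{ into }u}B_\alpha B_\alpha^* ,$$
which form the moment map of $B$. We prove by induction that
$$\mu_u(B^{(k)})\preceq\bigl(\lambda_k(e_u)-\tfrac12\bigr)I\quad\text{for all }u.\tag{9}$$
For $k=0$, this follows from the choice of $\Lambda$.

Each matrix on an arrow is, up to $2\eta$, an input matrix or a block of an earlier $\psi$. Since $w_1=\Lambda$, its spectral norm is at most $\max_k\sqrt{w_k}+2\eta$. For small $c_1$, each of the two rounding perturbations in a step therefore changes every $\mu_u$ by at most $1/8$ in spectral norm. We may also assume $q_{uv}\tau^2\le1/4$.

Assume (9) for $k-1$, and write $v=v_k$. Since $v$ is a source, $\mu_v=\varphi^*\varphi$. Hence $\|\varphi_k\|_2^2\le w_k$, even after the first perturbation. So (4) applies.

Before the second perturbation, the new $\mu_v$ equals $-w_kI$. Since $\lambda_k(e_v)=-w_k+1$, inequality (9) holds at $v$.

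For $u\ne v$, reversing the arrows increases $\mu_u$ by
$$\sum_{\alpha:v\to u}(\varphi_\alpha\varphi_\alpha^*+\psi_\alpha^*\psi_\alpha)\preceq q_{uv}(w_k+\tau^2)I .$$
Here we used the diagonal blocks of (4) and $\|D\|_2\le\tau$. Including rounding, the increase is at most $(q_{uv}w_k+\frac12)I$. On the other hand, $s_ve_u=e_u+q_{uv}e_v$ gives
$$\lambda_k(e_u)=\lambda_{k-1}(e_u)+q_{uv}w_k+1 .$$
This proves (9) at $u$. ∎

### Sweeps

A **sweep** of length $L$ consists of these $L$ forward steps, followed by the corresponding backward steps. If $m_j$ values are discarded at step $j$, define the *remainder vector*
$$d^{(k)}=\dim B-\sum_{j\le k}m_j\dim I_j .$$
By induction, $\dim B^{(k)}=s_{v_k}\cdots s_{v_1}d^{(k)}$.

Some initial steps are *passive*: they use $m_k=0$. They are allowed only when $\dim B$ is feasible through these steps. The remaining steps are *active* and follow this rule.

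> Let $\nu$ be the number of singular values of $\varphi_k$ that are at most $\tau$. Take the largest $m_k\in\{0,\dots,\nu\}$ such that $d^{(k)}$ is $k$-feasible and satisfies the *guard*.

The guard is an additional condition on dimension vectors, specified in each application. It prevents inconsistent rank decisions. Let $m^0$ be the number in Lemma 1 for the vector $d^{(k-1)}$. The shape of $\varphi_k$ gives $m^0\le\nu$. Thus, to prove that the rule is well defined, it suffices to check that $m^0$ satisfies the two conditions.

The backward steps start from the frame of $B^{(L)}$ with a single block. The block dimensions at level $k$ are
$$m_l\beta_{k,l}\quad(k<l\le L),\qquad s_{v_k}\cdots s_{v_1}d^{(L)} .$$
These are nonnegative at every level, so all backward steps are defined. We obtain a frame $\mathfrak F$ of $B$ with block dimensions
$$m_1\dim I_1,\ \dots,\ m_L\dim I_L,\ d^{(L)} .$$
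Lemmas 3 and 4 and the triangle inequality give
$$\operatorname{res}(B,\mathfrak F)\le\Bigl(\sum_{k\le L}\|D_k\|^2\Bigr)^{1/2}+4L\eta .\tag{10}$$

## 5. Stage I: preinjective and preprojective summands

Every sweep that starts on a diagonal block of the input uses $\Lambda=5$. This choice is justified in §7.

**Dynkin quivers.** Perform one sweep through the entire sequence of (F3), with all steps active and no guard. The rule is well defined by Lemma 1. The final remainder vector is the dimension of a representation with no indecomposable summand, so it is zero.

**Other quivers.** Call a vector $(a,b)$-*feasible* if it is $a$-feasible for $Q$ and $b$-feasible for $Q^{\rm op}$. By Lemma 1, this means that a general representation of that dimension has no summand among $I_1,\dots,I_a,P_1,\dots,P_b$.

Let $K$ be the least integer such that $|\dim I_k|>n$ and $|\dim P_k|>n$ for all $k>K$. Then $K=O(n)$ in the Euclidean case, and $\theta^{K/t}=O(n)$ in the wild case.

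We maintain a *middle block* $B$ whose dimension vector is $(a,b)$-feasible. Initially $B=A$ and $a=b=0$. Let $L$ run through the powers of two $1,2,4,\dots$ that are less than $K$, and then take the value $K$. For each $L$:

1. Sweep $B$ with length $L$, with the first $a$ steps passive. The guard is $b$-feasibility for $Q^{\rm op}$. Replace $B$ by the last diagonal block in the resulting frame, and set $a=L$.
2. Do the same for $B^T$, exchanging the roles of $a$ and $b$. Transpose back and reverse the order of the new blocks. Set $b=L$.

All changes of basis are accumulated in $U$.

To see that an active step is well defined, take a general representation of dimension $d^{(k-1)}$. It has the form $I_k^{m^0}\oplus Y$, where $Y$ has no summand among $I_1,\dots,I_k,P_1,\dots,P_b$. By Lemma 1, $\dim Y$ is $(k,b)$-feasible. So $m^0$ is allowed.

At the end, the middle block has a $(K,K)$-feasible dimension vector. A general representation of that dimension is therefore regular.

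**Lemma 5.** In an exact run, Stage I produces a block upper triangular form with diagonal blocks $I_k^{m_k}$, a regular block, and blocks $P_k^{m'_k}$, in the required order. In the Dynkin case only the blocks $I_k^{m_k}$ occur.

*Proof.* Consider a sweep on a block $B$ with no summand among $I_1,\dots,I_a,P_1,\dots,P_b$. In the Dynkin case take $a=b=0$.

Inductively, $B^{(k-1)}\cong F^-_{v_{k-1}}\cdots F^-_{v_1}B$. So the nullity of $\varphi_k$ is the multiplicity of $I_k$ in $B$. At a passive step it is zero. At an active step the rule selects it: deleting all summands $I_1,\dots,I_k$ from $B$ leaves a representation whose dimension vector is feasible and satisfies the guard.

By (10), the resulting frame has residual zero. Its first nonzero block before the remainder is thus a subrepresentation of dimension $m_k\dim I_k$, where $I_k$ is the first preinjective that occurs in $B$. By (2) and Lemma 2, this block is the summand $I_k^{m_k}$. Pass to the quotient and repeat. The last block is isomorphic to $B$ with its summands $I_1,\dots,I_L$ deleted.

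Transposed sweeps are dual. Induction over the sweeps completes the proof. ∎

## 6. Stage II: exceptional tubes

In this section $Q$ is Euclidean. Call a vector *regular* if it is the dimension of a regular representation. For $|d|\le n$, this is equivalent to $(K,K)$-feasibility. Regularity for a reflected quiver is tested by reflecting the vector back.

We remove a tube by repeated *cuts*, in analogy with Sergeichuk's "shaving" of a cycle [S, §5].

### Cuts

Fix an exceptional tube $\mathcal T$ of rank $p$, and a vertex $z=v_{l+1}$ with $\delta_z=1$ and $0\le l<t$.

Let $\Phi$ be the composite of the first $l+jt$ functors $F^-_{v_k}$, where $0\le j<p$. Then $z$ is a source of the resulting quiver $Q'$. Exactly one of $\Phi E_1,\dots,\Phi E_p$ is nonzero at $z$, because their dimension vectors sum to $\delta$. By the cyclic action in (F4), for any given $i$ we can choose $j$ so that this one is $\Phi E_i$.

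Let $Q^\circ$ be the Dynkin quiver obtained from $Q'$ by deleting $z$. Regard its representations as representations of $Q'$ that vanish at $z$. Since $z$ is a source, the restriction $M^\circ$ of any representation $M$ of $Q'$ is a subrepresentation of $M$.

Order the indecomposables of $Q^\circ$ in three classes:

1. those that are preinjective for $Q'$;
2. those in $\Phi\mathcal T$;
3. all the others.

There are no nonzero maps from an earlier class to a later one, by (2), its dual, and (F4). Order each class as in (F3). The resulting total order then comes from a sequence of sources of $Q^\circ$.

**Cut $i$** acts on a block $B$ with regular dimension vector, as follows.

1. Perform passive forward steps along $\Phi$, obtaining $B'$.
2. Sweep $B'^\circ$. The steps of the first class are passive, those of the second class are active, and the sweep stops after them. The guard requires the remainder vector, with the coordinate $\dim B'_z$ restored, to be regular for $Q'$.
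3. Extend the resulting frame to $B'$ by placing all of $B'_z$ in the last block. Perform the backward steps along $\Phi$.

The last diagonal block is the new middle block. We say that the other blocks have been *removed*.

We check that a cut is well defined. Step 1 is allowed because regular vectors are feasible through any number of steps. It has bounded length, so step 2 can use a constant $\Lambda$ depending only on $Q$.

For step 2, let $M$ be a general representation of $Q'$ whose dimension is the current remainder vector with its $z$-coordinate restored. Then $M$ is regular, and $M^\circ$ is general for $Q^\circ$. The subrepresentation $M^\circ$ has no summand of the first class, so the passive steps are allowed. At an active step for an indecomposable $X$, the summand $X^{m^0}$ of $M^\circ$ is a regular subrepresentation of $M$. The quotient is regular and restricts to the complementary summand of $M^\circ$. Hence $m^0$ is allowed.

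In step 3, all block dimension vectors are regular, so they stay nonnegative under the reflections. Extending the frame does not change the residual, because the arrows from $z$ start in the last block. Consequently (10) holds for a cut, with $L$ the total number of its forward steps.

Each removed block has dimension $m\dim X$, where $X\in\mathcal T$ corresponds to an indecomposable of $Q^\circ$. In particular, $X$ is rigid and $\operatorname{End}X=\mathbb C$. We report this block as $X^m$.

**Lemma 6.** In an exact run on a regular $B$, cut $i$ removes the largest subrepresentation that lies in $\mathcal T$ and has no factor $E_i$. Its diagonal blocks are as reported, and the new middle block is regular.

*Proof.* We have $B'\cong\Phi B$. Write
$$B'^\circ=\bigoplus_k(\Phi X_k)^{m_k}\oplus Y,$$
where the $\Phi X_k$ run through the second class in order, and all summands of $Y$ belong to the third class.

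The quotient of $B'$ by any initial part of the first sum is regular. As in Lemma 5, the rule therefore selects the true multiplicities $m_k$, and the final residual is zero.

Since $\operatorname{Hom}(\Phi\mathcal T,Y)=0$, the first sum is the largest subrepresentation of $B'$ that lies in $\Phi\mathcal T$ and vanishes at $z$. For an object of $\Phi\mathcal T$, vanishing at $z$ means having no factor $\Phi E_i$.

It remains to identify the computed blocks in $B$. Let $\bar B$ be the quotient by the blocks before the $k$th, assumed already identified. Since $\Phi$ is an exact equivalence on regular representations, $X_k^{m_k}\subseteq\bar B$, and
$$\dim\operatorname{Hom}(X_k,\bar B)=\dim\operatorname{Hom}\bigl(\Phi X_k,(\Phi\bar B)^\circ\bigr)=m_k .$$
Lemma 2 identifies the next block. ∎

### The procedure

For each exceptional tube in turn, apply cuts $0,1,2,\dots$ to the middle block until $p$ consecutive cuts remove nothing. There are $O(n)$ cuts in total.

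**Lemma 7.** In every run, a general representation with the dimension vector of the final middle block is homogeneous. In an exact run, that block itself is homogeneous.

*Proof.* A regular representation with a summand in $\mathcal T$ contains some $E_j$. In an exact run, any cut $i\not\equiv j\pmod p$ would remove it, by Lemma 6. Later cuts take quotients only inside other tubes. This proves the second assertion.

In any run, let $d$ be the remainder vector when the work on $\mathcal T$ ends. Each of the last $p$ cuts removed nothing, so its restricted dimension vector was feasible through the second class. By Lemma 1, for each $j$ there is then a regular representation $M$ of dimension $d$ with $\operatorname{Hom}(E_j,M)=0$.

These conditions are open. So a general representation of dimension $d$ is regular and has no summand in $\mathcal T$. By (F1) and (F4), $\langle\dim E_j,d\rangle=0$ for all $j$. Subtracting dimension vectors from other tubes preserves these equalities.

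The final vector $d$ is regular, so it is a sum of copies of $\delta$ and dimension vectors of exceptional simple objects. Each of these pairs to zero with $d$. Hence $\langle d,d\rangle=0$, and $d$ is a multiple of $\delta$.

Homogeneous representations of this dimension exist. They form an open set, defined by regularity and the vanishing of $\operatorname{Hom}(E,\cdot)$ for the finitely many exceptional simple objects $E$. ∎

### Multiplicities inside a tube

Consider an exact run. For $x\le j$, let $g(x,j)$ be the number of summands of $R_{\mathcal T}$ isomorphic to some $E[x,y]$ with $y\ge j$. The multiplicity of $E[x,y]$ is
$$g(x,y)-g(x,y+1).$$

Fix $i$, and write each summand uniquely as $E[x,y]$ with $i-p<x\le i$. Apply cuts $i,i+1,i+2,\dots$ to a copy of $R_{\mathcal T}$ until nothing remains. By Lemma 6, the first cut removes the factors with indices less than $i$. For $j\ge i$, cut $j+1$ then removes exactly the factors with index $j$.

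For $j>i-p$, let $f_i(j)$ be the number of factors with index $j$. These numbers can be read from the reported blocks. For the first cut, this uses the fact that $i-p+1,\dots,i-1$ are distinct modulo $p$. By definition,
$$f_i(j)=\sum_{x=i-p+1}^{\min(i,j)}g(x,j).$$
Taking $i=x+p-1$ gives
$$g(x,j)=f_{x+p-1}(j)-\sum_{x'=x+1}^{\min(x+p-1,\,j)}g(x',j).\tag{11}$$
This determines $g$ by induction on $j-x$. Since $f_{i+p}(j+p)=f_i(j)$, only $p$ values of $i$ are needed. Each takes $O(n)$ cuts.

## 7. Proof of the theorem

The algorithm consists of Stage I, followed by Stage II when $Q$ is Euclidean. It performs $O(n)$ forward steps in total.

Forming a middle block increases the norm by at most $\eta$. For small $c$, all middle blocks therefore have norm at most $1+O(n)\eta\le2$, which justifies $\Lambda=5$. By (8) and the bounds on $K$, all weights are $O(n^2)$. So Lemma 4 applies when $\tau\le c$ and $\eta\le c/n$. Together with §§5–6, this shows that the algorithm is well defined.

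**Part (a).** This follows from Lemmas 5, 6 and 7 and formula (11).

**Part (b).** Each sweep of Stage I, and each cut, acts inside the middle block left by its predecessor. Later unitary transformations preserve the norm of the entries already below the block diagonal. The entries newly placed below it occupy different positions. So, without rounding, the squared residuals add.

With rounding, forming each middle block contributes at most a further $\eta$. By (10) and the triangle inequality, the final frame satisfies
$$\operatorname{res}(A,\mathfrak F)\le\varepsilon+Cn\eta .$$

Let $T$ be the block upper triangular part of $U^*AU$. For each diagonal block, a general representation of its dimension is of the kind required by the reported type. For $I_k^{m_k}$, $X_i^{l_i}$ and $P_k^{m'_k}$, this follows from rigidity. For the remaining block, it follows from §5 in the wild case and Lemma 7 in the Euclidean case.

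Arbitrarily small changes in the diagonal blocks thus turn $T$ into a staircase of the reported type. This proves the distance bound. Each discarded singular value accounts for one nonzero indecomposable in a diagonal block. So at most $n$ values are discarded, and $\varepsilon\le\tau\sqrt n$.

**Part (c).** In an exact run on $B$, each forward step is unique up to a unitary change of basis. The subrepresentations removed are unique by Lemma 2. Hence the singular values encountered do not depend on any choices. Choose $\gamma\in(0,c]$ no larger than the smallest nonzero one.

Fix $0<\tau<\gamma$. Suppose that runs with $A_j\to B$ and $\eta_j\to0$ all report a wrong type. There are finitely many possible sequences of decisions, and all matrices in these runs are bounded. Pass to a subsequence in which the decisions are constant and all the matrices converge. In the limit, the defining equations of all steps hold exactly, with input $B$.

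We claim, by induction along the run, that the limit is an exact run on $B$. Suppose this holds up to an active step. The limiting singular values at that step are either zero or at least $\gamma$. For large $j$, the count $\nu$ therefore equals the nullity in the exact run. The remainder vector and the guard are also the same, so the rule makes the same decision. The reported types thus agree, a contradiction.

**Part (d).** For a Dynkin quiver there are $O(1)$ steps, on matrices of order $O(n)$.

For a Euclidean quiver, consider the sweeps of Stage I of length $L\ge2$. Every remainder vector $d$ in them is $(L',L')$-feasible, where $L'\ge L/2$ is the preceding length. So every nonregular indecomposable summand of a general representation of dimension $d$ has size $\Omega(L)$. There are $O(n/L)$ such summands, and hence $|\partial(d)|=O(n/L)$. By (3), the coordinates of $s_{v_k}\cdots s_{v_1}d$ are
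$$O\bigl(n+k|\partial(d)|\bigr)=O(n)\qquad(k\le L).$$
Sweeps of length one and cuts have bounded length, so they also involve only matrices of order $O(n)$. The $O(n)$ steps, including those needed for (11), cost $O(n^4)$.

For a wild quiver, (F5) shows that the matrices at step $k$ have order $O(n\theta^{k/t})=O(n^2)$. Summing the geometric series over all steps and sweep lengths gives $O(n^3\theta^{3K/t})=O(n^6)$.

In every case the tests on dimension vectors take $O(n^3)$ integer operations. There are $O(n)$ steps, at most $n+1$ relevant candidates for $m_k$ at each step, and $O(n)$ reflections in each test. ∎

### Recovering the theorem for cycles

Take any cycle, possibly oriented. Replace one vertex by a path
$$u_0\to u_1\to u_2\leftarrow u_3\leftarrow u_4$$
carrying identity matrices. The new cycle has at least two arrows in each direction. It is an acyclic Euclidean quiver whose homogeneous representations are exactly those with all matrices invertible.

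Every direct summand of the new representation has invertible maps on the inserted arrows. It therefore occupies the same subspace at $u_0,\dots,u_4$, and it defines a summand of the original cycle. After scaling the input to norm at most one, part (a) gives all singular indecomposable summands and the part with invertible matrices. This is the regularizing decomposition of [S, Theorem 6.1].

## References

[ANY] H. Asashiba, K. Nakashima, M. Yoshiwaki, *Decomposition theory of modules: the case of Kronecker algebra*, arXiv:1703.07906.

[ASS] I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras*, Vol. 1, Cambridge University Press, 2006.

[BGP] I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973), 17–32.

[BV] Th. Beelen, P. Van Dooren, *An improved algorithm for the computation of Kronecker's canonical form of a singular pencil*, Linear Algebra Appl. 105 (1988), 9–65.

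[CIK] A. Chistov, G. Ivanyos, M. Karpinski, *Polynomial time algorithms for modules over finite dimensional algebras*, Proc. ISSAC 1997, 68–74.

[DK] J. Demmel, B. Kågström, *The generalized Schur decomposition of an arbitrary pencil $A-\lambda B$*, I and II, ACM Trans. Math. Software 19 (1993), 160–201.

[DM] P. Dowbor, A. Mróz, *The multiplicity problem for indecomposable decompositions of modules over domestic canonical algebras*, Colloq. Math. 111 (2008), 221–282.

[DR] V. Dlab, C. M. Ringel, *Indecomposable representations of graphs and algebras*, Mem. Amer. Math. Soc. 173 (1976).

[GV] G. H. Golub, C. F. Van Loan, *Matrix Computations*, 4th ed., Johns Hopkins University Press, 2013.

[H] N. J. Higham, *Accuracy and Stability of Numerical Algorithms*, 2nd ed., SIAM, 2002, Chapter 19.

[KR] S. A. Kruglyak, A. V. Roiter, *Locally-scalar representations of graphs in the category of Hilbert spaces*, arXiv:math/0307163.

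[L] K. Lee, L. Li, M. Mills, R. Schiffler, A. Seceleanu, *Frieze varieties: a characterization of the finite-tame-wild trichotomy for acyclic quivers*, arXiv:1803.08459.

[M] A. Mróz, *The dimensions of the homomorphism spaces to indecomposable modules over the four subspace algebra*, arXiv:1207.2081.

[PT] J. A. de la Peña, M. Takane, *Spectral properties of Coxeter transformations and applications*, Arch. Math. 55 (1990), 120–134.

[R1] C. M. Ringel, *Tame Algebras and Integral Quadratic Forms*, Lecture Notes in Math. 1099, Springer, 1984.

[R2] C. M. Ringel, *The spectral radius of the Coxeter transformations for a generalized Cartan matrix*, Math. Ann. 300 (1994), 331–339.

[S] V. V. Sergeichuk, *Computation of the canonical form for the matrices of chains and cycles of linear mappings*, arXiv:0709.2470; Linear Algebra Appl. 376 (2004), 235–263.

[Va] A. Varga, *Computation of Kronecker-like forms of periodic matrix pairs*, Proc. MTNS 2004, Leuven.

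[VD] P. Van Dooren, *The computation of Kronecker's canonical form of a singular pencil*, Linear Algebra Appl. 27 (1979), 103–140.

[W] S. Wolf, *A geometric version of BGP reflection functors*, arXiv:0908.4244.
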